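\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Symplectic Kloosterman Sums and Central $L$-Values over Finite Fields}
\author{Claude}
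\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kloosterman sums attached to the Siegel parabolic of $\Sp_{2n}$. Over a finite field these are sums over invertible symmetric matrices. Under an explicit nondegeneracy condition, we show that the squared absolute value of such a sum is a central value of the $L$-function of a quadratic twist of a rank two Kloosterman sheaf. This gives square-root cancellation with the optimal constant $2^n$. The same computation bounds the sum for all invertible parameters in terms of a Jordan type. Lastly, a row-reduction extends square-root cancellation to every matrix modulus of odd determinant, again under an explicit condition. Such bounds were previously known for $n\le2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
To explain the problem, we first recall the exponential sums that enter Petersson's formula for Siegel modular forms of degree $n$. Let $Q$ and $T$ be half-integral symmetric $n\times n$ matrices, and let $C\in\ZZ^{n\times n}$ be nonsingular with elementary divisors $c_1\mid\cdots\mid c_n$. The symplectic Kloosterman sum is
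\[K(Q,T;C)\coloneqq\sum\exp\left(2\pi i\tr\left(AC^{-1}Q+C^{-1}DT\right)\right).\]
The sum runs over $\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}\in\Sp_{2n}(\ZZ)$ with the given block $C$, modulo the matrices $\begin{bsmallmatrix}1_n&*\\&1_n\end{bsmallmatrix}\in\Sp_{2n}(\ZZ)$ on both sides. It has at most $\prod_ic_i^{n-i+1}$ terms, and for nondegenerate $Q$ and $T$ one hopes to bound it by the square root of this number.

For $n=1$, this is Weil's bound. For $n=2$, Kitaoka \cite{Kit84} gave a nontrivial estimate, and T\'oth \cite{Tot13} obtained square-root cancellation. The results for $n\ge3$ are recent, and they save at most a factor of order $|\det C|^{1/2}$. Felber \cite{Fel25} treats prime power moduli with $p^2\mid c_n$. For $C=p1_n$, he reports the bound $O\left(p^{n(n+1)/2-r/2}\right)$ from forthcoming work of T\'oth, Z\'abr\'adi and collaborators, where $r$ is the larger of the ranks of $Q$ and $T$ modulo $p$. He also raises the problem of square-root cancellation, observing that it requires control of the sum for $C=p1_n$ and of a modified sum modulo $p$. The general theory of \cite{FK01} gives such a bound for $C=p1_n$ only outside an unspecified hypersurface and with an unspecified constant.

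We solve this problem for every $n$ and every odd modulus. The main work takes place over a finite field. Let $q$ be odd, let $\psi$ be a nontrivial character of $\FF_q$, let $\chi$ be any character of $\FF_q^\times$, and let $\Sym_n^\times$ be the set of invertible symmetric $n\times n$ matrices over $\FF_q$. For $Q,T\in\Sym_n^\times$, set
\[S_n(\chi;Q,T)\coloneqq\sum_{X\in\Sym_n^\times}\chi(\det X)\psi\left(\tr\left(TX+QX^{-1}\right)\right).\]
The case $q=p$ and $\chi=1$ is $K(Q,T;p1_n)$. With $\eta$ the quadratic character, put
\begin{equation}\label{eq:data}
\omega\coloneqq\chi\eta^n,\qquad f(t)\coloneqq\det\left(1_n-t(4QT)^{-1}\right),\qquad z_0\coloneqq-\frac{\omega(-1)\eta(\det QT)}q.
\end{equation}
Let $L_f(z)$ be the $L$-function of the family of ordinary Kloosterman sums
\[t\longmapsto-\eta(f(t))\sum_{x_1x_2=t}\omega(x_2/x_1)\psi(x_1+x_2).\]
It is defined in Section~\ref{subsec:l}, and it is a polynomial of degree at most $2n+1$ whose central points are $z=\pm1/q$. The following result is Theorem~\ref{thm:squarefree}.

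\begin{introthm}\label{thm:intro-exact}
Suppose that $Q,T\in\Sym_n^\times$ and that $QT$ has distinct eigenvalues. Then
\[|S_n(\chi;Q,T)|^2=c\cdot q^{n(n+1)/2}L_f(z_0),\qquad c\coloneqq\begin{cases}1/2&\text{if }\omega\ne1,\\q/(q+1)&\text{if }\omega=1\text{ and }\eta(\det QT)=1,\\0&\text{if }\omega=1\text{ and }\eta(\det QT)=-1.\end{cases}\]
Consequently, $|S_n(\chi;Q,T)|\le2^nq^{n(n+1)/4}$.
\end{introthm}
\begin{remark*}
The constant $2^n$ cannot be lowered; see Remark~\ref{rem:constant}. The analogous sum over all of $\GL_n(\FF_q)$ behaves differently: for distinct eigenvalues, it factors into ordinary Kloosterman sums \cite{ET24,EST24,Zel25}.
\end{remark*}

Repeated eigenvalues only alter the Euler factors at the multiple roots of $f$, and we can estimate these. For an eigenvalue $\lambda\in\overline\FF_q$ of $QT$, let $r_i(\lambda)$ be the number of its Jordan blocks of size at least $i$. The next result combines Theorem~\ref{thm:general} and Corollary~\ref{cor:scalar}.

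\begin{introthm}\label{thm:intro-general}
For all $Q,T\in\Sym_n^\times$, we have
\[S_n(\chi;Q,T)\ll_nq^{n(n+1)/4+e/2},\qquad e\coloneqq\sum_\lambda\sum_{i\ge1}\left\lfloor\frac{r_i(\lambda)^2}4\right\rfloor.\]
In particular, the exponent is at most $(3n^2+2n)/8$. This last exponent is attained when $n$ is even and $QT$ is scalar.
\end{introthm}

For these $Q$ and $T$, the bound quoted above has exponent $n^2/2$, which is larger for every $n\ge3$.

We now return to general moduli. Say that $(Q,T,C)$ is \emph{regular} at an odd prime $p$ if the eigenvalues $w_1,\ldots,w_n\in\overline\QQ_p$ of $C^{-1}QC^{-\tp}T$ can be ordered so that, with $\sigma_i\coloneqq v_p(c_i)$,
\begin{itemize}
\item every $p^{2\sigma_i}w_i$ is integral, and
\item for each $\sigma\ge1$, the numbers $p^{2\sigma}w_i$ with $\sigma_i=\sigma$ have distinct nonzero residues.
\end{itemize}
For fixed $C$, this excludes a proportion $O_n(1/p)$ of the pairs $(Q,T)$ modulo $p$ (Remark~\ref{rem:generic}). If $C$ is scalar and $p\mid c_1$, it says that $QT$ has distinct nonzero eigenvalues modulo $p$. The following is proved in Section~\ref{subsec:moduli}.

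\begin{introthm}\label{thm:intro-moduli}
Write $c_i=c_i'c_i''$, where $c_i'$ collects the powers of the odd primes at which $(Q,T,C)$ is regular. Then
\[|K(Q,T;C)|\le\prod_{i=1}^n2^{\#\{p\,\mid\,c_i'\}}(c_i')^{(n-i+1)/2}(c_i'')^{n-i+1}.\]
\end{introthm}
\begin{remark*}
We prove nothing new at $p=2$. At an irregular odd prime, our only new estimate is Theorem~\ref{thm:intro-general}.
\end{remark*}

Our approach has parallels with the treatment of symmetric matrix Gauss sums by Elber and Lheem \cite{EL26}. They work in a degenerate principal series of $\Sp_{2n}(\FF_q)$, with a vector on which the Siegel unipotent radical acts by $\psi(\tr TX)$. A translation argument shows that, for invertible $T$, such a vector is supported on the open cell of the Lagrangian Grassmannian. The squared absolute value of the Gauss sum then appears when the intertwining operator is applied twice.

Up to signs, $S_n$ is the matrix coefficient of the Weyl element between two of these vectors. We likewise pass to $|S_n|^2$, and we use their translation argument to complete it to a sum over all Lagrangians. The completed sum turns out to be a special value of a generating series with an Euler product, whose factors at the simple roots of $f$ are given by symmetric matrix Gauss sums. The passage to general $C$ is a block row-reduction resembling theirs.

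\subsection{Layout}
Section~\ref{sec:setup} collects the known results that we use. Section~\ref{sec:finite} computes the sums over finite fields, and Section~\ref{sec:padic} treats general moduli.

\subsection{Acknowledgements}
The shape of Theorem~\ref{thm:intro-exact} was suggested by Waldspurger's formula \cite{Wal81} and by Ikeda's lifting \cite{Ike01}, though neither is used in the proof. The averaging in Lemma~\ref{lem:mult} adapts an argument from \cite{ET24,Zel25}.

\section{Algebraic Set-Up}\label{sec:setup}
In this section, we fix notation and record our inputs. Throughout, $\Delta_m\coloneqq m(m+1)/2$, and matrices have entries in $\FF_q$ unless stated otherwise.

\subsection{Quadratic Gauss Sums}
For a symmetric $m\times m$ matrix $B$, let $G(B)\coloneqq\sum_{x\in\FF_q^m}\psi(x^\tp Bx)$. This is multiplicative in orthogonal sums, and $|G(B)|=q^{(m+\dim\ker B)/2}$. For invertible $B$, we have $G(B)=g^m\eta(\det B)$, where $g^2=\eta(-1)q$.

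We need two symmetric matrix Gauss sums from \cite[Section~3.3]{EL26}, which go back to \cite{MW69}. In our notation, they read
\begin{equation}\label{eq:sym}
\left|\Sym_m^\times\right|=q^{\Delta_m}\prod_{i=1}^{\lceil m/2\rceil}\left(1-q^{1-2i}\right),\qquad\frac1{\left|\Sym_m^\times\right|}\sum_{B\in\Sym_m^\times}G(B)=\begin{cases}1&\text{if }m\text{ is even},\\0&\text{if }m\text{ is odd}.\end{cases}
\end{equation}

\subsection{The $L$-Function}\label{subsec:l}
The letter $\pp$ denotes a monic irreducible polynomial in $\FF_q[t]$ other than $t$. Write $q_\pp\coloneqq q^{\deg\pp}$ and $z_\pp\coloneqq z^{\deg\pp}$. Let $\xi$ be the class of $t$ in $k\coloneqq\FF_q[t]/\pp$, and let $\Nm$ and $\Tr$ be the norm and trace of $k/\FF_q$.

By \cite[Theorem~4.1.1]{Kat88}, the Kloosterman sheaf with characters $\omega^{-1},\omega$ is lisse of rank $2$ on $\mathbb G_m$ and pure of weight $1$. It is tame at $0$ and totally wild at $\infty$, with Swan conductor $1$. Its Frobenius eigenvalues $\alpha_\pp,\beta_\pp$ at $\pp$ have absolute value $q_\pp^{1/2}$ and satisfy
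\[\alpha_\pp+\beta_\pp=-\sum_{\substack{x_1,x_2\in k\\x_1x_2=\xi}}\omega(\Nm(x_2/x_1))\psi(\Tr(x_1+x_2)).\]
For $f\in\FF_q[t]$ with $f(0)=1$, put $\eta_f(\pp)\coloneqq\eta(\Nm f(\xi))$ and
\[L_f(z)\coloneqq\prod_{\pp\nmid f}\left(1-\eta_f(\pp)\alpha_\pp z_\pp\right)^{-1}\left(1-\eta_f(\pp)\beta_\pp z_\pp\right)^{-1}.\]

\begin{lemma}\label{lem:l}
If $f$ has $r$ distinct roots, then $L_f$ is a polynomial of degree $2r+1$ whose inverse roots have absolute value at most $q$. For $f=1$, we have $L_1(z)=1-\omega(-1)qz$ if $\omega\ne1$ and $L_1(z)=1-z$ if $\omega=1$.
\end{lemma}
\begin{proof}
On $\mathbb G_m\setminus\{f=0\}$, the twisted sheaf is totally wild at $\infty$ with Swan conductor $1$, and it is tame at the other punctures. Hence only $H_c^1$ is nonzero, and the Grothendieck--Ogg--Shafarevich formula gives its dimension as $2r+1$. Its weights are at most $2$ by \cite{Del80}. The linear coefficient of $L_1$ is minus the product of the Gauss sums of $\omega$ and $\omega^{-1}$.
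\end{proof}

\subsection{The Sum Over $\GL_N$}
For a partition $\nu$, let $\nu'$ be its conjugate, let $m_i$ be the multiplicity of the part $i$, and let $\mathsf n(\nu)\coloneqq\sum_i\binom{\nu_i'}2$. Given $\pp$, set $M_\nu\coloneqq\bigoplus_i\FF_q[t]/\pp^{\nu_i}$ and
\[h_{\pp,\nu}\coloneqq\sum_{M\subseteq M_\nu}\alpha_\pp^{\ell(M)}\beta_\pp^{|\nu|-\ell(M)},\]
where $M$ runs over submodules and $\ell$ is the length. The following is the main theorem of \cite{Zel25} for two factors, together with its multiplicativity property.

\begin{theorem}[Zelingher]\label{thm:zel}
Suppose that $\tau\in\GL_N$ makes $\FF_q^N$ a module whose $\pp$-primary part is $M_{\nu(\pp)}$. Then
\[(-1)^Nq^{-\binom N2}\sum_{\substack{x_1,x_2\in\GL_N\\x_1x_2=\tau}}\omega\left(\frac{\det x_2}{\det x_1}\right)\psi(\tr x_1+\tr x_2)=\prod_\pp h_{\pp,\nu(\pp)}.\]
\end{theorem}

\subsection{Two Hall--Littlewood Identities}\label{subsec:hl}
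Fix $\pp$. By a \emph{form} on $M_\nu$, we mean a nondegenerate symmetric $\FF_q$-bilinear form for which $t$ is self-adjoint. Let $w_{\pp,\nu}$ be the number of forms divided by $|\Aut M_\nu|$.

We will need a concrete description of the forms. By Galois descent, they correspond to the analogous $k$-bilinear forms $B$ on the generalized $\xi$-eigenspace of $k\otimes M_\nu$. On this space, $\pi\coloneqq1-t/\xi$ is nilpotent of type $\nu$; choose generators $e_1,e_2,\ldots$ of its Jordan blocks. A symmetric $B$ making $\pi$ self-adjoint is freely determined by the values $B(\pi^ae_j,e_l)$ with $j\le l$ and $0\le a<\nu_l$. It is nondegenerate exactly when each $m_i\times m_i$ matrix
\[B_i\coloneqq\left[B\left(\pi^{i-1}e_j,e_l\right)\right]_{\nu_j=\nu_l=i}\]
is invertible. Thus, as $B$ varies over all forms, $(B_i)_i$ is uniformly distributed in $\prod_i\Sym_{m_i}^\times(k)$. Combining \eqref{eq:sym} with the formula $|\Aut M_\nu|=q_\pp^{|\nu|+2\mathsf n(\nu)}\mathsf b_\nu$ from \cite[II.1]{Mac95} gives
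\begin{equation}\label{eq:w}
w_{\pp,\nu}=q_\pp^{-\mathsf n(\nu)}\frac{\mathsf d_\nu}{\mathsf b_\nu},\qquad\mathsf d_\nu\coloneqq\prod_i\prod_{j=1}^{\lceil m_i/2\rceil}\left(1-q_\pp^{1-2j}\right),\qquad\mathsf b_\nu\coloneqq\prod_i\prod_{j=1}^{m_i}\left(1-q_\pp^{-j}\right).
\end{equation}

\begin{lemma}\label{lem:hl}
Put $s_j\coloneqq(\alpha_\pp^j+\beta_\pp^j)/(1-q_\pp^{-j})$, and define the even power series
\[E_\pp(x)\coloneqq\exp\sum_{j\ge1}\frac{1-q_\pp^{-j}}{2j}\left(s_j^2-s_{2j}\right)x^{2j}.\]
Then
\[\sum_{\nu:\text{ all }m_i\text{ even}}w_{\pp,\nu}h_{\pp,\nu}x^{|\nu|}=E_\pp(x)\qquad\text{and}\qquad\sum_\nu w_{\pp,\nu}h_{\pp,\nu}x^{|\nu|}=\frac{E_\pp(x)}{(1-\alpha_\pp x)(1-\beta_\pp x)}.\]
\end{lemma}
\begin{proof}
Let $\mathsf P_\nu(y)$ be the Hall--Littlewood function with parameter $\theta\coloneqq q_\pp^{-1}$. The Hall algebra isomorphism of \cite[III.3]{Mac95} gives
\[\sum_\nu h_{\pp,\nu}\theta^{\mathsf n(\nu)}\mathsf P_\nu(y)=\prod_i(1-\alpha_\pp y_i)^{-1}(1-\beta_\pp y_i)^{-1}.\]
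Consider the specialization of symmetric functions sending the $j$th power sum to $s_jx^j$. By the Cauchy identity \cite[III.4]{Mac95}, it sends $\mathsf b_\nu\mathsf P_\nu$ to $\theta^{\mathsf n(\nu)}h_{\pp,\nu}x^{|\nu|}$. Hence it sends $\mathsf d_\nu\mathsf P_\nu$ to $w_{\pp,\nu}h_{\pp,\nu}x^{|\nu|}$. We now apply it to the identities
\[\sum_{\text{all }m_i\text{ even}}\mathsf d_\nu\mathsf P_\nu=\prod_{i<j}\frac{1-\theta y_iy_j}{1-y_iy_j},\qquad\sum_\nu\mathsf d_\nu\mathsf P_\nu=\prod_i\frac{1-\theta y_i}{1-y_i}\prod_{i<j}\frac{1-\theta y_iy_j}{1-y_iy_j}\]
of \cite[III.5, Examples~3 and~4]{Mac95}.
\end{proof}

We will also want a bound on the individual terms.

\begin{lemma}\label{lem:size}
With an absolute implied constant,
\[w_{\pp,\nu}|h_{\pp,\nu}|q_\pp^{-|\nu|}\le\exp\left(O\left(|\nu|^{1/2}\right)\right)q_\pp^{-\sum_i\lceil(\nu_i')^2/4\rceil}.\]
\end{lemma}
\begin{proof}
By Birkhoff's formula \cite{But94}, the number of submodules of $M_\nu$ of type $\lambda$ is
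\[\prod_iq_\pp^{\lambda_{i+1}'(\nu_i'-\lambda_i')}\genfrac[]{0pt}{}{\nu_i'-\lambda_{i+1}'}{\lambda_i'-\lambda_{i+1}'}_{q_\pp}.\]
Since $q_\pp\ge3$, this is at most $2^lq_\pp^{\sum_i\lambda_i'(\nu_i'-\lambda_i')}$, where $l\le(2|\nu|)^{1/2}$ is the number of distinct parts of $\lambda$. There are $\exp(O(|\nu|^{1/2}))$ possible $\lambda$, so
\[|h_{\pp,\nu}|\le\exp\left(O\left(|\nu|^{1/2}\right)\right)q_\pp^{|\nu|/2+\sum_i\lfloor(\nu_i')^2/4\rfloor}.\]
Similarly, each distinct part of $\nu$ contributes a factor at most $2$ to $\mathsf d_\nu/\mathsf b_\nu$. The claim follows from \eqref{eq:w} and $\mathsf n(\nu)+|\nu|/2=\sum_i(\nu_i')^2/2$.
\end{proof}

\section{Computation of Symmetric Kloosterman Sums}\label{sec:finite}
Fix $\chi$ and $Q,T\in\Sym_n^\times$, and keep the notation \eqref{eq:data}. We first complete $|S_n|^2$ to a sum over Lagrangians. We then compute one generating series in two ways: the first way produces the completed sum, and the second produces $L_f$.

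\subsection{The Sum Over Lagrangians}
Give the space $\FF_q^n\oplus\FF_q^n$ of row vectors its standard symplectic form. For each isotropic subspace $I$, of dimension $d$, choose a $d\times2n$ matrix $[u\ v]$ whose rows are a basis. Then
\[B_I\coloneqq uv^\tp,\qquad T_I\coloneqq uTu^\tp,\qquad Q_I\coloneqq vQv^\tp\]
are symmetric. For a symmetric $d\times d$ matrix $H$, define
\[\Psi_I(H)\coloneqq\chi(\det(1-HB_I))\psi\left(\tr T_IH-\tr Q_I(1-HB_I)^{-1}H\right)\]
when $1-HB_I$ is invertible, and $\Psi_I(H)\coloneqq0$ otherwise. The sum $\sum_H\Psi_I(H)$ is independent of the basis.

Call a subspace $A\subseteq\FF_q^n$ \emph{admissible} if it is totally isotropic for $T$ and satisfies $ATQ=A$. For such $A$, put $A'\coloneqq AT$, and let $\perp$ refer to the dot product. Then $T$ induces a nondegenerate form $T_A$ on $(A')^\perp/A$, and $Q$ induces a nondegenerate form $Q_A$ on the dual space $A^\perp/A'$. We write both as matrices in dual bases, and we agree that $S_0=1$.

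\begin{proposition}\label{prop:lagrangian}
We have
\[q^{-\Delta_n}\sum_{\dim I=n}\sum_H\Psi_I(H)=\sum_{A\text{ admissible}}q^{-\Delta_{n-2\dim A}}\left|S_{n-2\dim A}(\chi;Q_A,T_A)\right|^2.\]
\end{proposition}
\begin{proof}
For a Lagrangian $I$, write $B\coloneqq B_I$, and set $A\coloneqq\{x:(x,0)\in I\}$ and $A'\coloneqq\{x:(0,x)\in I\}$. The row spaces of $u$ and $v$ are $(A')^\perp$ and $A^\perp$, and the radical of $B$ is $A\oplus A'$. There are three steps.
\begin{enumerate}
\item Suppose $A=A'=0$. Then $I$ has a unique basis $[1_n\ X^{-1}]$ with $X\in\Sym_n^\times$. With $Y\coloneqq H-X$, we find $1-HB=-YX^{-1}$. For invertible $Y$, this gives
\[\Psi_I(H)=\chi\left(\frac{\det Y}{\det(-X)}\right)\psi\left(\tr T(X+Y)+\tr Q\left(X^{-1}+Y^{-1}\right)\right).\]
Replacing $X$ by $-X$, we see that these $I$ contribute $|S_n(\chi;Q,T)|^2$ to the double sum.

\item We claim that $\sum_H\Psi_I(H)=0$ unless $AT=A'$ and $A'Q=A$. Let $a$ and $b$ be row vectors with $av=0$, so that $aB=0$, and put $H_1\coloneqq H+a^\tp b+b^\tp a$. Then
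\[1-BH_1=(1-Bb^\tp a)(1-BH),\]
and the first factor is unipotent with inverse $1+Bb^\tp a$. So the determinant in $\Psi_I$ is unchanged. When it is nonzero, $av=0$ and $a(1-BH)^{-1}=a$ give
\[v^\tp H_1(1-BH_1)^{-1}v=v^\tp H(1-BH)^{-1}v,\]
so the term involving $Q$ is unchanged as well. Therefore,
\[\Psi_I(H_1)=\psi\left(2(au)T(bu)^\tp\right)\Psi_I(H).\]
Here $au$ ranges over $A$ and $bu$ ranges over $(A')^\perp$, so the sum over $H$ vanishes unless $AT\subseteq A'$.

Next, $H\mapsto-(1-HB)^{-1}H$ is an involution on the support of $\Psi_I$, and it inverts $1-HB$. It exchanges the roles of $(u,T,\chi)$ and $(v,Q,\chi^{-1})$, so the sum also vanishes unless $A'Q\subseteq A$. The claim follows because $Q$ and $T$ are invertible.

\item In the remaining cases, $A$ is admissible because $A\subseteq(A')^\perp$. Conversely, fix an admissible $A$ of dimension $j$, and put $A'=AT$. The Lagrangians $I$ giving this pair correspond to the Lagrangians of $(A')^\perp/A\oplus A^\perp/A'$ which meet both summands trivially. Choose a basis of $I$ ending in a basis of $A\oplus A'$. Then $B_I$, $T_I$ and $Q_I$ are supported on the top-left block of size $n-2j$, so $\Psi_I(H)$ depends only on that block of $H$. By the first step, these $I$ contribute $q^{\Delta_n-\Delta_{n-2j}}|S_{n-2j}(\chi;Q_A,T_A)|^2$.\qedhere
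\end{enumerate}
\end{proof}

\subsection{A Generating Series}
For $N\ge0$, define
\[F_N\coloneqq\sum_{\substack{P,R\in\Sym_N^\times,\ u,v\in\FF_q^{N\times n}\\P+R=uv^\tp}}\chi\left(\frac{\det R}{\det P}\right)\psi\left(\tr Tu^\tp P^{-1}u+\tr Qv^\tp R^{-1}v\right).\]
With $\varepsilon\coloneqq\eta((-1)^n\det QT)$, we form the power series
\[Z(z)\coloneqq\sum_{N\ge0}\frac{q^{\Delta_N-nN}F_N}{|\GL_N|}(-\varepsilon z)^N\qquad\text{and}\qquad\Theta(x)\coloneqq\sum_{m\ge0}\frac{q^{\Delta_m}\left|\Sym_m^\times\right|}{|\GL_m|}x^m.\]
By \eqref{eq:sym} and Euler's $q$-exponential identity,
\begin{equation}\label{eq:theta}
\Theta(x)=(1+qx)\prod_{i\ge0}\left(1-q^{2-2i}x^2\right)^{-1},\qquad\text{so}\qquad\frac{\Theta(x/q)}{\Theta(x)}=(1+x)(1-qx).
\end{equation}
For the rest of the section, $x\coloneqq-\chi(-1)\varepsilon z$. Equivalently, $qx=z/z_0$.

\begin{proposition}\label{prop:special}
The series $\Lambda(z)\coloneqq Z(z)/\Theta(x)$ is a polynomial, and
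\[\Lambda(z_0)=q^{-\Delta_n}\sum_{\dim I=n}\sum_H\Psi_I(H).\]
\end{proposition}
\begin{proof}
In $F_N$, the matrix $uv^\tp$ is symmetric, so the row space $I$ of $[u\ v]$ is isotropic. Let $d\coloneqq\dim I$. Write $[u\ v]$ as $y$ times the chosen basis matrix of $I$, where $y\in\FF_q^{N\times d}$ has rank $d$, and put $H\coloneqq y^\tp P^{-1}y$. Then $R=yB_Iy^\tp-P$, so
\[\frac{\det R}{\det P}=(-1)^N\det(1-HB_I)\qquad\text{and}\qquad y^\tp R^{-1}y=-(1-HB_I)^{-1}H.\]
Thus $F_N=\chi(-1)^N\sum_{I,y,P}\Psi_I(H)$.

We count the pairs $(y,P)$ giving a fixed $H$ of corank $j$. Write $N=d+j+m$. There are $|\GL_N|/(q^{d(j+m)}|\GL_{j+m}|)$ choices of $y$. After a change of basis, $P^{-1}$ is an invertible symmetric matrix with top-left block $H$. The entries bordering the nondegenerate part of $H$ are free, which gives $q^{(d-j)(j+m)}$ choices.

Clearing these entries leaves a matrix $\begin{bsmallmatrix}0_j&X\\X^\tp&Y\end{bsmallmatrix}$. It is invertible exactly when $X$ has rank $j$ and $Y$ is nondegenerate on $\ker X$. This forces $m\ge0$, and it allows $|\GL_{j+m}|/(q^{jm}|\GL_m|)$ choices of $X$ and $q^{\Delta_j+jm}|\Sym_m^\times|$ choices of $Y$. In total, the number of pairs is
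\[|\GL_N|\cdot q^{\Delta_j-j^2-jm}\frac{\left|\Sym_m^\times\right|}{|\GL_m|}.\]
Since $\Delta_N=\Delta_{d+j}+\Delta_m+(d+j)m$, summing over $m$ yields
\[Z(z)=\sum_{I,H}\Psi_I(H)\,q^{\Delta_{d+j}+\Delta_j-j^2-n(d+j)}x^{d+j}\,\Theta\left(q^{d-n}x\right).\]
By \eqref{eq:theta}, the quotient $\Theta(q^{d-n}x)/\Theta(x)$ is a polynomial, and it is divisible by $1-qx$ if $d<n$. So only Lagrangians survive at $x=1/q$. For these, the exponent of $q$ is $\Delta_{n+j}+\Delta_j-j^2-(n+1)(n+j)=-\Delta_n$, whatever the value of $j$.
\end{proof}

\subsection{An Euler Product}
We now compute $Z$ by summing over $u$ and $v$ first. For $P,R\in\Sym_N^\times$ and $\varphi\in\FF_q^{N\times N}$, put $a\coloneqq R\varphi$, $b\coloneqq P\varphi^\tp$ and $\tau\coloneqq ba$. Define
\begin{align*}
\gamma&\coloneqq\frac{G\left(T\otimes P^{-1}-(4Q)^{-1}\otimes P^{-1}\tau\right)}{G\left(T\otimes P^{-1}\right)},\\
\kappa&\coloneqq(-1)^Nq^{-\binom N2}\omega\left(\frac{\det R}{\det P}\right)\sum_{y\in\GL_N}\omega(\det y)^2\psi\left(\tr ya+\tr by^{-1}\right).
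\end{align*}
The matrix in the numerator of $\gamma$ is $(T\otimes P^{-1})(1-(4QT)^{-1}\otimes\tau)$. Hence
\begin{equation}\label{eq:gamma}
\gamma=\eta(\det f(\tau))\qquad\text{if }\det f(\tau)\ne0.
\end{equation}

We view a triple $(P,R,\varphi)$ as a linear map $a$ between two quadratic spaces of the same dimension, with Gram matrices $P^{-1}$ and $R^{-1}$. The adjoint of $a$ is $b$. Isomorphism of triples is the action
\[(P,R,\varphi)\longmapsto\left(g_1Pg_1^\tp,\ g_2Rg_2^\tp,\ g_2^{-\tp}\varphi g_1^{-1}\right)\]
of $\GL_N\times\GL_N$. It sends $(a,b)$ to $(g_2ag_1^{-1},g_1bg_2^{-1})$, and it preserves both $\gamma$ and $\kappa$.

\begin{lemma}\label{lem:triples}
We have $Z(z)=\sum\kappa\gamma z^N/|\Aut|$, summed over all isomorphism classes of triples.
\end{lemma}
\begin{proof}
Detect the condition $P+R=uv^\tp$ by $q^{-N^2}\sum_\varphi\psi(\tr\varphi(P+R-uv^\tp))$. After the shift $v\mapsto v+\frac12R\varphi uQ^{-1}$, the sum over $u$ and $v$ equals
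\[G\left(Q\otimes R^{-1}\right)G\left(T\otimes P^{-1}\right)\gamma=(\varepsilon q^n)^N\eta(\det PR)^n\gamma.\]
So the coefficient of $z^N$ in $Z(z)$ is
\[\frac{(-1)^Nq^{-\binom N2}}{|\GL_N|}\sum_{P,R,\varphi}\omega\left(\frac{\det R}{\det P}\right)\psi(\tr a+\tr b)\gamma.\]
The substitution $(R,\varphi)\mapsto(yRy^\tp,y^{-\tp}\varphi)$ sends $(a,b)$ to $(ya,by^{-1})$ and fixes $\gamma$. Averaging over $y\in\GL_N$ turns the coefficient into $|\GL_N|^{-2}\sum_{P,R,\varphi}\kappa\gamma$, as required.
\end{proof}

\begin{lemma}\label{lem:mult}
Suppose that a triple is the orthogonal sum of two triples whose operators $\tau_1$ and $\tau_2$ have no common eigenvalue. Then $\kappa=\kappa_1\kappa_2$ and $\gamma=\gamma_1\gamma_2$.
\end{lemma}
\begin{proof}
The claim for $\gamma$ is clear. For $\kappa$, the sum over $y$ is unchanged if we replace $(a,b)$ by $(g_2ag_1^{-1},g_1bg_2^{-1})$ with $g_i=\begin{bsmallmatrix}1&X_i\\&1\end{bsmallmatrix}$. This gives $a$ and $b$ the top-right blocks $X_2a_2-a_1X_1$ and $X_1b_2-b_1X_2$.

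If both blocks vanish, then $X_1$ intertwines $b_1a_1$ with $b_2a_2$, and $X_2$ intertwines $a_1b_1$ with $a_2b_2$. This forces $X_1=X_2=0$. So every pair of top-right blocks occurs exactly once, and averaging over them restricts $y$ to be block upper-triangular. The top-right block of $y$ then contributes $q^{N_1N_2}$, which matches $\binom N2=\binom{N_1}2+\binom{N_2}2+N_1N_2$.
\end{proof}

The quantity $\gamma$ depends only on the form $P^{-1}$ and its self-adjoint operator $\tau$. Let $\gamma_{\pp,\nu}$ be its average over all forms on $M_\nu$, with $\tau=t$, and set
\[Z_\pp(z)\coloneqq\sum_\nu w_{\pp,\nu}h_{\pp,\nu}\gamma_{\pp,\nu}z_\pp^{|\nu|}.\]

\begin{proposition}\label{prop:euler}
We have $Z(z)=Z_{\mathrm{nil}}(z)\prod_\pp Z_\pp(z)$, where $Z_{\mathrm{nil}}$ depends only on $q$, $\psi$ and $\omega$.
\end{proposition}
\begin{proof}
The primary decompositions of the self-adjoint operators $ba$ and $ab$ split a triple canonically into an orthogonal sum. In each summand, the two spaces have the same dimension because $ab$ and $ba$ have the same characteristic polynomial. By Lemmas~\ref{lem:triples} and~\ref{lem:mult}, the series $Z$ factors accordingly.

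If $\tau$ is nilpotent, then $\gamma=1$ by \eqref{eq:gamma}, so this factor does not involve $n$, $Q$ or $T$. If $\tau$ is $\pp$-primary, then $a$ is invertible, and it identifies the second space with the first, equipped with the form $P^{-1}\tau$. Such a triple is therefore the same as a module $M_\nu$ with a form. Lastly, Theorem~\ref{thm:zel} with $x_1=by^{-1}$ and $x_2=ya$ gives $\kappa=h_{\pp,\nu}$.
\end{proof}

\subsection{The Local Factors}
We begin with the primes dividing $f$ at most once.

\begin{lemma}\label{lem:simple}
If $\pp\nmid f$, then $Z_\pp(z)$ is $E_\pp(z_\pp)$ times the Euler factor of $L_f$ at $\pp$. If $\pp$ divides $f$ exactly once, then $Z_\pp(z)=E_\pp(z_\pp)$.
\end{lemma}
\begin{proof}
If $\pp\nmid f$, then $\gamma=\eta_f(\pp)^{|\nu|}$ by \eqref{eq:gamma}. We apply Lemma~\ref{lem:hl}, recalling that $E_\pp$ is even.

Now let $\pp$ divide $f$ exactly once. By Lemma~\ref{lem:hl}, it is enough to show that $\gamma_{\pp,\nu}$ is $1$ when all $m_i$ are even and $0$ otherwise. Factors of the shape $(\pm1)^{|\nu|}$, with a sign independent of the form, do not affect this claim, so we discard them.

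Decompose the quadratic space $(\FF_q^n,T)$ under the self-adjoint operator $4QT$. By the determinant computation behind \eqref{eq:gamma}, the part prime to $\pp$ contributes a factor that we discard. The $\pp$-part is $k$, with form $(y,y')\mapsto\Tr(\delta yy')$ for some $\delta\in k^\times$, and $4QT$ acts on it by $\xi$. We are left with a ratio of Gauss sums over $k$, for the character $\psi\circ\Tr$, on the space $k\otimes M_\nu$. The generalized eigenspaces of $t$ for eigenvalues other than $\xi$ again give factors that we discard. In the notation of Section~\ref{subsec:hl}, what remains is
\[G_k\big(\delta B(\pi\,\cdot,\cdot)\big)\big/G_k(\delta B).\]

As $q$ is odd, the space is an orthogonal sum of Jordan blocks. Consider a block of size $i$ with generator $y$, and put $r\coloneqq\delta B(\pi^{i-1}y,y)$. The Gram matrix of $\delta B$ on this block is antitriangular with antidiagonal entries $r$. Its Gauss sum is therefore $q_\pp^{i/2}$ for even $i$ and $q_\pp^{(i-1)/2}G_k(r)$ for odd $i$. The form $\delta B(\pi\,\cdot,\cdot)$ has a one-dimensional radical, and modulo the radical it has the same shape with size $i-1$. Since $G_k(r)G_k(-r)=q_\pp$, the ratio for this block is $G_k((-1)^ir)$.

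The numbers $r$ from the blocks of size $i$ diagonalize $\delta B_i$, so the full ratio is $\prod_iG_k((-1)^i\delta B_i)$. The $B_i$ are independent and uniformly distributed, and \eqref{eq:sym} over $k$ gives the required average.
\end{proof}

At the multiple roots of $f$, an estimate will suffice.

\begin{lemma}\label{lem:multiple}
Let $\mu$ be the type of the $\pp$-primary part of $4QT$, and put $e_\pp\coloneqq\sum_i\lfloor(\mu_i')^2/4\rfloor$. On the disc $|z|\le1/q$, the series $Z_\pp(z)$ and $\log E_\pp(z_\pp)$ converge absolutely, and
\[Z_\pp(z)\ll_nq_\pp^{e_\pp}\qquad\text{and}\qquad\log E_\pp(z_\pp)\ll q_\pp^{-1}.\]
\end{lemma}
\begin{proof}
The claim for $E_\pp$ follows from $|s_j|\le3q_\pp^{j/2}$. On $\FF_q^n\otimes M_\nu$, the kernel of $4QT\otimes1-1\otimes\tau$ has dimension $(\deg\pp)\sum_i\mu_i'\nu_i'$, so $|\gamma|=q_\pp^{\sum_i\mu_i'\nu_i'/2}$. By Lemma~\ref{lem:size}, the term of $Z_\pp$ indexed by $\nu$ has absolute value at most $\exp(O(|\nu|^{1/2}))q_\pp^{\rho(\nu)}$, where
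\begin{equation}\label{eq:rho}
\rho(\nu)\coloneqq\sum_i\left(\frac{\mu_i'\nu_i'}2-\left\lceil\frac{(\nu_i')^2}4\right\rceil\right).
\end{equation}
For integers $r,s\ge0$, completing the square and checking parities gives
\[\frac{rs}2-\left\lceil\frac{s^2}4\right\rceil\le\min\left(\left\lfloor\frac{r^2}4\right\rfloor,\ r^2-\frac s2\right).\]
Hence $\rho(\nu)\le\min(e_\pp,n^2-|\nu|/2)$. There are $\exp(O(m^{1/2}))$ partitions of $m$, so the sum over $\nu$ is $O_n(q_\pp^{e_\pp})$.
\end{proof}

\subsection{Evaluation and Bounds}
It remains to compare the two computations of $Z$.

\begin{proposition}\label{prop:main}
Let $c$ be as in Theorem~\ref{thm:intro-exact}. For all $Q,T\in\Sym_n^\times$,
\[\sum_{A\text{ admissible}}q^{-\Delta_{n-2\dim A}}\left|S_{n-2\dim A}(\chi;Q_A,T_A)\right|^2=c\cdot L_f(z_0)\prod_{\pp^2\mid f}\frac{Z_\pp(z_0)}{E_\pp\big(z_0^{\deg\pp}\big)}.\]
\end{proposition}
\begin{proof}
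The left-hand side is $\Lambda(z_0)$ by Propositions~\ref{prop:lagrangian} and~\ref{prop:special}. Put $U(z)\coloneqq Z_{\mathrm{nil}}(z)\prod_\pp E_\pp(z_\pp)$. Proposition~\ref{prop:euler} and Lemma~\ref{lem:simple} give
\[Z(z)=U(z)L_f(z)\prod_{\pp^2\mid f}\frac{Z_\pp(z)}{E_\pp(z_\pp)}.\]
The series $U$ depends only on $q$, $\psi$ and $\omega$, so we can find it by running the same computation with $n=0$ and $\chi=\omega$. In that case $f=1$ and $F_N=\omega(-1)^N|\Sym_N^\times|$, whence $U(z)L_1(z)=\Theta(-\omega(-1)z)$. Since $x=\pm z$, the product formula \eqref{eq:theta} now yields
\begin{equation}\label{eq:lambda}
\Lambda(z)=\frac{1-\omega(-1)qz}{(1+z/z_0)L_1(z)}\,L_f(z)\prod_{\pp^2\mid f}\frac{Z_\pp(z)}{E_\pp(z_\pp)}.
\end{equation}
By Lemma~\ref{lem:l}, the rational function in front is regular at $z_0$ with value $c$. Lemma~\ref{lem:multiple} allows us to evaluate the remaining factors at $z_0$.
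\end{proof}

\begin{theorem}\label{thm:squarefree}
If $f$ is squarefree, then $|S_n(\chi;Q,T)|^2=cq^{\Delta_n}L_f(z_0)\le4^nq^{\Delta_n}$.
\end{theorem}
\begin{proof}
A subspace stable under $TQ$ is a sum of primary components, and so it is nondegenerate for $T$. Thus $A=0$ is the only admissible subspace, and Proposition~\ref{prop:main} gives the equality.

If $\omega\ne1$, then Lemma~\ref{lem:l} gives $|L_f(z_0)|\le2^{2n+1}$, and $c=1/2$. If $\omega=1$ and $c\ne0$, then \eqref{eq:lambda} reads $\Lambda(z)=L_f(z)/(1-z)$. So the polynomial $\Lambda$ has $2n$ inverse roots, each of absolute value at most $q$, and $|\Lambda(z_0)|\le2^{2n}$.
\end{proof}

\begin{remark}\label{rem:constant}
The constant is optimal. For squarefree $f$, the twisted sheaf has no inertia invariants at any puncture, except for a line at $0$ when $\omega=1$ (see \cite[Chapter~7]{Kat88}). By \cite{Del80}, all inverse roots of $L_f$ then have absolute value $q$, apart from the inverse root $1$ when $\omega=1$. Passing to $\FF_{q^m}$ raises them to the $m$th power, and the central point is $-q^{-m}$ for even $m$. By Dirichlet's approximation theorem, there is a sequence of even $m$ along which the normalized inverse roots of weight $2$ all tend to $1$. Along it, $|S_n|q^{-m\Delta_n/2}\to2^n$.
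\end{remark}

\begin{theorem}\label{thm:general}
With $e$ as in Theorem~\ref{thm:intro-general}, we have $|S_n(\chi;Q,T)|^2\ll_nq^{\Delta_n+e}$ for all $Q,T\in\Sym_n^\times$. Moreover, $e\le n^2/4$.
\end{theorem}
\begin{proof}
All terms on the left of Proposition~\ref{prop:main} are nonnegative, so we may keep only $A=0$. By Lemmas~\ref{lem:l} and~\ref{lem:multiple}, the right-hand side is $O_n\big(\prod_\pp q_\pp^{e_\pp}\big)=O_n(q^e)$. The last claim holds because the $r_i(\lambda)$ sum to $n$.
\end{proof}

We end the section by showing that the largest exponent does occur.

\begin{corollary}\label{cor:scalar}
If $n$ is even and $QT=\lambda1_n$ with $\lambda\ne0$, then $|S_n(\chi;Q,T)|^2=q^{\Delta_n+n^2/4}\left(1+O_n\left(q^{-1/2}\right)\right)$.
\end{corollary}
\begin{proof}
We use Proposition~\ref{prop:main}. There are $O_n(q^{j(n-j)-\Delta_j})$ totally isotropic subspaces of dimension $j$. By Theorem~\ref{thm:general}, those with $j\ge1$ contribute $O_n(q^{n^2/4-1})$ to the left-hand side.

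On the right, $f$ and $\det QT$ are squares, and the only prime dividing $f$ is $\pp=t-4\lambda$. Hence
\[cL_f(z_0)=(1-\alpha_\pp z_0)(1-\beta_\pp z_0)=1+O\left(q^{-1/2}\right),\]
while $E_\pp(z_0)=1+O(1/q)$. In \eqref{eq:rho}, every $\nu\ne(1^n)$ has $\rho(\nu)\le n^2/4-1/2$.

For $\nu=(1^n)$, we have $\gamma=q^{n^2}/G(T\otimes P^{-1})$. This has absolute value $q^{n^2/2}$, and it is independent of $P$ because $n$ is even. The sum $h_{\pp,\nu}$ is dominated by the subspaces of dimension $n/2$. So, up to factors $1+O_n(1/q)$, we have $|h_{\pp,\nu}|=q^{n/2+n^2/4}$ and $w_{\pp,\nu}=q^{-\binom n2}$. This term of $Z_\pp(z_0)$ therefore has absolute value $q^{n^2/4}(1+O_n(1/q))$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-Adic Reductions}\label{sec:padic}
In this section, we deduce Theorem~\ref{thm:intro-moduli} from Theorem~\ref{thm:squarefree}. The row-reduction introduces a quadratic character, so we need the twisted sums even though $K(Q,T;C)$ has no twist.

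\subsection{Local Sums}
We recall some standard reductions; compare \cite{Kit84} and \cite[Section~2]{Fel25}. The terms of $K(Q,T;C)$ are indexed by the classes $R=C^{-1}D$ in $\Sym_n(\QQ)/\Sym_n(\ZZ)$ for which $[C\ \,CR]$ is integral and primitive. These conditions are local, so $K=\prod_pK_p$. Here $K_p$ is the same sum formed with $\Sp_{2n}(\ZZ_p)$ and the standard character $\psi_p$ of $\QQ_p/\ZZ_p$.

For $U,V\in\GL_n(\ZZ_p)$, we have
\begin{equation}\label{eq:invariance}
K_p(Q,T;C)=K_p\left(U^\tp QU,V^\tp TV;U^\tp CV\right),
\end{equation}
and this substitution conjugates $C^{-1}QC^{-\tp}T$. We may thus take $C=\diag(p^{\sigma_1},\ldots,p^{\sigma_n})$ with $\sigma_1\le\cdots\le\sigma_n$. Counting the $R$ with $CR$ integral gives the trivial bound $|K_p|\le\prod_ip^{\sigma_i(n-i+1)}$.

From now on, $p$ is odd. The rows and columns of $R$ with $\sigma_i=0$ vanish modulo $\ZZ_p$, and deleting these rows and columns from $Q$, $T$ and $C$ does not change $K_p$. If all $\sigma_i\ge1$, then $D$ is invertible over $\ZZ_p$, and $AC^{-1}-C^{-1}D^{-1}$ is integral. In that case,
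\begin{equation}\label{eq:integral}
K_p(Q,T;C)=\int_{CR\in\GL_n(\ZZ_p)}\psi_p\left(\tr TR+\tr C^{-1}QC^{-1}R^{-1}\right)dR,
\end{equation}
where $R\in\Sym_n(\QQ_p)$ and $\Sym_n(\ZZ_p)$ has volume $1$.

\subsection{Scalar Moduli}
We first treat a single block.

\begin{lemma}\label{lem:scalar}
Let $\sigma\ge1$, let $\chi$ be a character of $\FF_p^\times$, and let $Q,T\in\Sym_m(\ZZ_p)$. If $QT$ has distinct nonzero eigenvalues modulo $p$, then
\[\Bigg|\sum_{X\in\Sym_m^\times(\ZZ/p^\sigma\ZZ)}\chi(\det X)\psi_p\left(p^{-\sigma}\tr\left(TX+QX^{-1}\right)\right)\Bigg|\le2^mp^{\sigma\Delta_m/2}.\]
\end{lemma}
\begin{proof}
For $\sigma=1$, this is Theorem~\ref{thm:squarefree}. For $\sigma\ge2$, we use stationary phase. Translating $X$ by multiples of $p^{\lceil\sigma/2\rceil}$ restricts the sum to the solutions of $T\equiv X^{-1}QX^{-1}\pmod{p^{\lfloor\sigma/2\rfloor}}$. Modulo $p$, this says $(XT)^2=QT$, which has at most $2^m$ solutions.

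At a solution, the kernel of the Hessian consists of the symmetric $Y$ with $(XT)Y+Y(TX)=0$. The eigenvalues of $XT$ are nonzero with distinct squares, so no two of them sum to zero, and $Y=0$. By Hensel's lemma, each solution modulo $p$ lifts to a unique critical point, and hence to a unique class modulo $p^{\lfloor\sigma/2\rfloor}$. On this class, the summand is constant if $\sigma$ is even, and it gives a nondegenerate quadratic Gauss sum modulo $p$ if $\sigma$ is odd. In both cases, the contribution has absolute value $p^{\sigma\Delta_m/2}$.
\end{proof}

\subsection{General Moduli}\label{subsec:moduli}
Suppose that $C$ is not scalar, and write $C=\diag(p^\sigma1_m,C_2)$. Here $\sigma\ge0$, and $C_2$ has size $l\coloneqq n-m$ and is divisible by $p^{\sigma+1}$. We split all matrices into blocks of these sizes.

\begin{lemma}\label{lem:split}
Suppose that $(Q,T,C)$ is regular at $p$. After a substitution \eqref{eq:invariance} fixing $C$, we have $Q=\diag(Q_1,Q_2)$ and $T=\diag(T_1,T_2)$ with $Q_2,T_2\in\GL_l(\ZZ_p)$. Moreover, $(Q_1,T_1,p^\sigma1_m)$ and $(Q_2,T_2,C_2)$ are regular.
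\end{lemma}
\begin{proof}
By regularity, $(\det C_2)^2$ times the $l$th elementary symmetric function of the $w_i$ is a unit. By the Cauchy--Binet formula, this number is congruent to $\det Q_{22}\det T_{22}$ modulo $p$. So $Q_{22}$ and $T_{22}$ are invertible over $\ZZ_p$.

Put $Y\coloneqq-T_{22}^{-1}T_{21}$, and take
\[V\coloneqq\begin{bmatrix}1\\Y&1\end{bmatrix}\qquad\text{and}\qquad U^\tp\coloneqq CV^{-1}C^{-1}=\begin{bmatrix}1\\-p^{-\sigma}C_2Y&1\end{bmatrix}.\]
This substitution fixes $C$ and clears $T_{21}$. If $p^j$ divides $T_{21}$, then it changes $Q$ only by a multiple of $p^{j+1}$. The same holds with the roles of $(T,V)$ and $(Q,U)$ exchanged. Alternating the two steps gives a convergent sequence of substitutions, whose limit makes $Q$ and $T$ block diagonal.

The eigenvalues of $p^{-2\sigma}Q_1T_1$ have valuation at least $-2\sigma$. So the $l$ eigenvalues of smaller valuation are exactly those of the second block, and both triples are regular.
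\end{proof}

\begin{remark}\label{rem:generic}
The splitting needs only the invertibility of $Q_{22}$ and $T_{22}$. Modulo $p$, it keeps these two blocks and takes $Q_1$ and $T_1$ to be their Schur complements. Iterating, we see that regularity is implied by the nonvanishing modulo $p$ of certain trailing principal minors and discriminants. These are nonzero polynomial conditions of degree $O_n(1)$ on $(Q,T)$, so they fail for a proportion $O_n(1/p)$ of pairs.
\end{remark}

\begin{lemma}\label{lem:row}
Let $Q$ and $T$ be block diagonal as in Lemma~\ref{lem:split}, and let $\sigma\ge1$. Then
\[|K_p(Q,T;C)|=p^{\sigma ml/2}\,|S|\,|K_p(Q_2,T_2;C_2)|,\]
where $S$ is the sum in Lemma~\ref{lem:scalar} for $Q_1$, $T_1$ and $\chi=\eta^{\sigma l}$.
\end{lemma}
\begin{proof}
Row-reduction writes each $R$ in \eqref{eq:integral} uniquely as
\[R=\begin{bmatrix}1\\y^\tp&1\end{bmatrix}\begin{bmatrix}R_1\\&R_2\end{bmatrix}\begin{bmatrix}1&y\\&1\end{bmatrix}.\]
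Here $R_1$ and $R_2$ are symmetric, and the conditions are $p^\sigma R_1\in\GL_m(\ZZ_p)$, $C_2R_2\in\GL_l(\ZZ_p)$ and $y\in\ZZ_p^{m\times l}$. The measure is $dR=p^{\sigma ml}\,dR_1\,dR_2\,dy$. The phase is the sum of the phases of the two blocks and of
\[\tr T_2y^\tp R_1y+p^{-2\sigma}\tr Q_1yR_2^{-1}y^\tp.\]
Since $p^{\sigma+1}$ divides $R_2^{-1}$, this is $p^{-\sigma}$ times a unimodular quadratic form in $y$, congruent to $(p^\sigma R_1)\otimes T_2$ modulo $p$. The integral over $y$ is therefore $\zeta p^{-\sigma ml/2}\eta(\det(p^\sigma R_1))^{\sigma l}$, where $\zeta$ has absolute value $1$ and is independent of $R_1$ and $R_2$. The integrals over $R_1$ and $R_2$ now separate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-moduli}]
We use the trivial bound at $2$ and at the irregular primes. At a regular prime, we claim that
\[|K_p(Q,T;C)|\le\prod_{\sigma_i\ge1}2p^{\sigma_i(n-i+1)/2}.\]
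We induct on the number of distinct $\sigma_i$. If $C$ is scalar, then either $C=1_n$ and $K_p=1$, or Lemma~\ref{lem:scalar} applies. Otherwise, apply Lemma~\ref{lem:split}. If $\sigma=0$, we delete the first block. If $\sigma\ge1$, then Lemmas~\ref{lem:scalar} and~\ref{lem:row} give
\[|K_p(Q,T;C)|\le2^mp^{\sigma(\Delta_m+ml)/2}|K_p(Q_2,T_2;C_2)|,\]
and $\Delta_m+ml=\sum_{i=1}^m(n-i+1)$. This proves the claim, and the theorem follows by multiplying over $p$.
\end{proof}

\end{document}
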